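# Eigenfunctions of the Ruelle operator for long-range ferromagnetic potentials: sharp thresholds at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cioletti, Denker, Lopes and Stadlbauer showed that the Ruelle operator of $\sum_n n^{-\gamma}x_n$ has an integrable eigenfunction exactly when $\gamma>3/2$. Their proof relies on independence of the coordinates. We show that the criterion, in the form of square summability of the variations, survives the addition of any summable ferromagnetic pair interaction. For the Dyson potential with exponent $1<\alpha<2$, we determine at every temperature and field whether an integrable or a continuous eigenfunction exists. In zero field there is no integrable eigenfunction at the critical temperature, and below that temperature there is one exactly when $\alpha>3/2$.

## 1. Introduction

Let $\mathbb N=\{0,1,\dots\}$ and let $T$ be the shift on $X=\{-1,1\}^{\mathbb N}$. For summable sequences $a_n,J_k\ge0$ put
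$$\phi(x)=\sum_{n\ge0}a_nx_n+x_0\sum_{k\ge1}J_kx_k,\qquad \mathcal Lf(x)=\sum_{Tx'=x}e^{\phi(x')}f(x').$$
Write
$$h=\sum_n a_n,\qquad A_n=\sum_{k>n}a_k,\qquad r_n=\sum_{k>n}J_k,\qquad v_n=A_n+r_n.$$
The variation of $\phi$ on cylinders of length $n+1$ is $2v_n$.

An *eigenmeasure* is a probability $\nu$ with $\mathcal L^*\nu=\lambda\nu$. The number $\lambda$ is then necessarily the spectral radius of $\mathcal L$ on $C(X)$. An *eigenfunction* is a nonzero solution of $\mathcal Lu=\lambda u$. It is *integrable* if it is such a solution in $L^1(\nu)$ for some eigenmeasure $\nu$.

The case $J=0$ gives potentials of product type. The *Dyson potential* is
$$hx_0+\beta x_0\sum_{k\ge1}k^{-\alpha}x_k.$$
For $1<\alpha\le2$ it has a critical inverse temperature $\beta_c\in(0,\infty)$.

### Previously known results

If $\sum v_n<\infty$, there is a positive continuous eigenfunction [W]. Beyond this, the best results we know of are the following.

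* **Product type.** For $J=0$ and $a_n=(n+1)^{-\gamma}$, the eigenmeasure and the equilibrium state are equivalent if $\gamma>3/2$ and singular otherwise. For $3/2<\gamma\le2$, the density oscillates between $0$ and $\infty$ on every open set [CDLS].
* **Dyson, $h\ne0$.** For $3/2<\alpha\le2$ and either small $\beta$ or large $|h|$, Makhmudov [M1] obtained an integrable, discontinuous eigenfunction. He conjectured this for all $\beta$ and all $h\neq0$, and he conjectured singularity for $\alpha\le3/2$.
* **Dyson, $h=0$, $\beta<\beta_c$.** Johansson, Öberg and Pollicott [JOP] obtained a continuous eigenfunction for $\alpha>3/2$. An integrable one exists for every $\alpha>1$, by [EFMV] for small $\beta$ and [M2] for all $\beta<\beta_c$. These papers conjecture that $3/2$ is the threshold for continuity.
* **Dyson, $h=0$, low temperature.** For large $\beta$ and a range of $\alpha<2$, the results of [BEEL] exclude continuous eigenfunctions. For $1<\alpha<2$, the line and the half-line have the same critical point [BJO].

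### New results

**Theorem A.** *Let $a,J\ge0$ be any summable sequences with $h>0$. There is a unique eigenmeasure $\nu$ and a unique equilibrium state $\mu$.*

1. *If $\sum v_n^2=\infty$, then $\mu\perp\nu$ and there is no integrable eigenfunction.*
2. *If $\sum v_n^2<\infty$, then $\mu\sim\nu$ and $u=d\mu/d\nu$ spans the eigenspace in $L^1(\nu)$. Both $u$ and $1/u$ lie in $L^p(\nu)$ for every $p<\infty$.*
3. *If $\sum v_n^2<\infty$ and $\sum v_n=\infty$, then $u$ has essential infimum $0$ and essential supremum $\infty$ on every nonempty open set.*

The case $J=0$ contains the result of [CDLS] quoted above. The Dyson case proves both conjectures of [M1].

In zero field, let $\mu^+$ and $\nu^+$ be the plus states on the line and the half-line. They are an equilibrium state and an eigenmeasure, respectively (Section 3).

**Theorem B.** *Consider the Dyson potential with $h=0$ and $1<\alpha<2$.*

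1. *If $0<\beta<\beta_c$ and $\alpha\le3/2$, every integrable eigenfunction is essentially unbounded on every nonempty open set.*
2. *If $\beta=\beta_c$, the unique equilibrium state and the unique eigenmeasure are singular. There is no integrable eigenfunction.*
3. *If $\beta>\beta_c$ and $\alpha\le3/2$, every equilibrium state is singular to every eigenmeasure. There is no integrable eigenfunction.*
4. *If $\beta>\beta_c$ and $\alpha>3/2$, then $\mu^+\sim\nu^+$. The density spans the eigenspace in $L^1(\nu^+)$ and is essentially unbounded on every nonempty open set.*

This completes the following table for $1<\alpha<2$ and $\beta>0$. The two existence statements in the first row are the known results quoted above.

| Regime | Integrable eigenfunction | Continuous eigenfunction |
|---|---|---|
| $h=0$, $\beta<\beta_c$ | always | iff $\alpha>3/2$ |
| $h=0$, $\beta=\beta_c$ | never | never |
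| $h=0$, $\beta>\beta_c$ | iff $\alpha>3/2$ | never |
| $h\ne0$ | iff $\alpha>3/2$ | never |

**Corollary C.** *For $1<\alpha\le2$, $\beta>0$ and $h\in\mathbb R$, the Dyson potential has a continuous eigenfunction if and only if $h=0$, $\beta<\beta_c$ and $\alpha>3/2$.*

We do not decide whether an integrable eigenfunction exists when $\alpha=2$, $h=0$ and $\beta\ge\beta_c$.

## 2. Tools

A ferromagnet has formal weight $\exp(\sum_{i<k}K_{ik}\sigma_i\sigma_k+\sum_i b_i\sigma_i)$ with $K\ge0$. We write $M_I=\sum_{i\in I}\sigma_i$. Positive constants $c,C$ may change from line to line.

We use the standard correlation inequalities [FV, GHS].

* **FKG.** Increasing functions are positively correlated, and finite-volume measures increase stochastically with the field and the boundary condition. The plus and minus states are monotone limits, are tail trivial, and bound all Gibbs measures. Recall also that two stochastically ordered measures with equal one-site marginals coincide.
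* **GKS.** For $b\ge0$, expectations of products of spins are nonnegative and increase with all couplings and fields.
* **GHS.** For $b\ge0$, the covariances $\operatorname{Cov}_b(\sigma_i,\sigma_k)\ge0$ are nonincreasing in every field.

Integrating GHS along $b+t\theta$ gives, for $b,\theta\ge0$,
$$\sum_k\theta_k\operatorname{Cov}_{b+\theta}(\sigma_i,\sigma_k)\le\langle\sigma_i\rangle_{b+\theta}-\langle\sigma_i\rangle_b\le1.\tag{1}$$
We combine this with Schur's test. If $\Gamma$ is symmetric with nonnegative entries and $\theta>0$, then
$$w^{\mathsf T}\Gamma w\le\sum_i w_i^2(\Gamma\theta)_i/\theta_i.\tag{2}$$

The next four results concern the zero-field model on $\mathbb Z$ with $J_k=\beta k^{-\alpha}$, $1<\alpha\le2$. Put $m(\beta)=\mu^+(\sigma_0)$, so that $\beta_c=\inf\{\beta:m(\beta)>0\}$. Let $G(k)=\langle\sigma_0\sigma_k\rangle$ in the free state.

**(F1)** [R] Every translation-invariant Gibbs measure is a mixture of $\mu^+$ and $\mu^-$. The function $m$ is continuous on $(\beta_c,\infty)$.

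**(F2)** $m(\beta_c)=0$ if $\alpha<2$ [ADS], and $m(\beta_c)>0$ if $\alpha=2$ [ACCN].

**(F3)** (Simon–Lieb criterion; see [DT].) At $\beta_c$, every finite $S\ni0$ satisfies $\sum_{i\in S,\,j\notin S}G(i)J_{|i-j|}\ge1$.

**(F4)** (Infrared bound [FILS]; see also [ADS].) There is an absolute constant $C$ such that, for $\beta<\beta_c$ and $0<|p|\le\pi$,
$$\sum_{k\in\mathbb Z}G(k)e^{ikp}\le \frac{C}{\sum_{k\ge1}J_k(1-\cos kp)}.$$

We also need two general inequalities.

**(F5)** [N] In a finite zero-field ferromagnet, $\langle e^{tM_I}\rangle\le\exp(t^2\langle M_I^2\rangle/2)$ for all real $t$.

**(F6)** (Brascamp–Lieb [BL].) Suppose a probability measure has density proportional to $e^{-U}$ on a convex domain, where $\operatorname{Hess}U\ge K$ for a positive definite matrix $K$. Then $\operatorname{Var}F\le E[\nabla F^{\mathsf T}K^{-1}\nabla F]$ for smooth Lipschitz $F$.

## 3. Comparing the line and the half-line

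As in [JOP, EFMV], we study eigenfunctions by comparing Gibbs measures on $\mathbb Z$ and on $\mathbb N$.

By the Gibbs variational principle, the equilibrium states of $\phi$ are the restrictions to $\mathbb N$ of the translation-invariant Gibbs measures on $\mathbb Z$ with couplings $J_{|i-k|}$ and field $h$. We use one letter for such a measure and its restriction. Write $\sigma=(y,x)$, with $y$ on the negative sites and $x$ on $\mathbb N$.

A *half-line Gibbs measure* is a Gibbs measure on $\mathbb N$ with the same couplings and field $g_n=h-A_n$. Define
$$z_n=g_n+\sum_{k\in\mathbb N\setminus\{n\}}J_{|n-k|}x_k,\qquad d_n(y)=A_n+\sum_{j\ge1}J_{n+j}y_{-j},\qquad \xi_n=x_n-\tanh z_n.$$
The local field at $n$ is $z_n$ on the half-line and $z_n+d_n$ on the line. The $z_n$ are uniformly bounded, and $|d_n|\le v_n$.

Bounded local fields imply that, for $s=\pm1$, the indicators $1\{x_n=s\}$ dominate a nontrivial i.i.d. sequence. Thus, under any of these Gibbs measures,
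$$\sum_n v_n=\infty\quad\Longrightarrow\quad\sum_{n:\,x_n=s}v_n=\infty\ \text{ a.s.}\tag{3}$$

**Lemma 1.**

(a) *Every eigenmeasure is a half-line Gibbs measure, and the plus state $\nu^+$ is an eigenmeasure.*

(b) *For an eigenmeasure $\nu$, the eigenspace in $L^1(\nu)$ is spanned by the densities of the equilibrium states $\mu\ll\nu$.*

(c) *An ergodic $\mu$ is either absolutely continuous or singular with respect to $\nu$.*

*Proof.* (a) The identity $\lambda^L\nu(f)=\nu(\mathcal L^Lf)$ shows that the law of $x_0,\dots,x_{L-1}$ given the other spins is proportional to $\exp\sum_{i<L}\phi(T^ix)$. This is the half-line Gibbs kernel, because the linear coefficient of $x_n$ is $a_0+\dots+a_n=g_n$.

The plus measure on $[0,L)$ is $\nu_L^+(f)=\mathcal L^Lf(+)/\mathcal L^L1(+)$. Hence $\nu_L^+(\mathcal Lf)=\nu_L^+(\mathcal L1)\,\nu_{L+1}^+(f)$. Let $L\to\infty$.

(b) Since $\lambda\nu(u\cdot f\circ T)=\nu(f\mathcal Lu)$, we have $\mathcal Lu=\lambda u$ exactly when $u\nu$ is invariant. For real $u$, the positive and negative parts then satisfy $\mathcal Lu_\pm\ge\lambda u_\pm$, and integration forces equality.

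It remains to show that the two-sided extension of an invariant probability $u\nu$ is Gibbs. Let $f$ be a local function not depending on $\sigma_0$, and let $f_n$ be its translate by $n$. By invariance, for large $n$,
$$E[(\sigma_0-\tanh(z_0+d_0))f]=\nu(\xi_nf_nu)+O(v_n).$$
If $u$ is replaced by a local function, the first term on the right vanishes for large $n$. By $L^1$ approximation it therefore tends to $0$. So the left side is $0$. These are the single-site DLR equations, which imply the Gibbs property.

(c) If $\nu(E)=0$, then $\lambda\nu(T^{-1}E)=\int_E\mathcal L1\,d\nu=0$. So the absolutely continuous part $\mu_{\rm ac}$ satisfies $T_*\mu_{\rm ac}\ll\nu$ and $T_*\mu_{\rm ac}\le\mu$. Hence $T_*\mu_{\rm ac}\le\mu_{\rm ac}$, with equality because the masses agree. By ergodicity, $\mu_{\rm ac}$ is a multiple of $\mu$. ∎

Let $\tau_F$ flip the spins in a finite set $F\subset\mathbb N$. These maps preserve the null sets of Gibbs measures.

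**Lemma 2.** *Let $\nu$ be an eigenmeasure and $\mu=u\nu$ an equilibrium state. Then, for $\nu$-a.e. $x$ and all finite $F$,*
$$u(\tau_Fx)=u(x)\,\mu\Big(\exp\Big(-2\sum_{n\in F}x_nd_n\Big)\,\Big|\,x\Big).\tag{4}$$
*If $\nu$ is tail trivial, then $\mu\sim\nu$. If $u$ has essential supremum $\infty$, or essential infimum $0$, the same holds on every cylinder.*

*Proof.* The DLR equations give $\nu(f\circ\tau_F)=\nu(fe^{\Delta})$, where $\Delta(x)$ is the change of the half-line log-weight under $\tau_F$. The same holds for $\mu$ with $\Delta-2\sum_Fx_nd_n$ in place of $\Delta$. Computing $\mu(f\circ\tau_F)=\nu(u\cdot f\circ\tau_F)$ in both ways gives (4).

By (4), $\{u>0\}$ is a tail event modulo $\nu$. Also, $\tau_F$ changes $u$ by a bounded factor, and any two cylinders of equal length are related by some $\tau_F$. ∎

The variance estimate in the next proof is Chatterjee's pseudolikelihood bound [C]. It holds at every temperature.

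**Lemma 3.** *Let $\mu$ be an ergodic equilibrium state. Suppose $\sum v_n^2=\infty$ and*
$$\mu(d_n\operatorname{sech}^2z_n)\ge cv_n-e_n$$
*for some $c>0$ and summable $e_n\ge0$. Then $\mu$ is singular to every eigenmeasure $\nu$.*

*Proof.* Under $\nu$, the variable $\xi_n$ is orthogonal to every function not depending on $x_n$. For $k\neq n$, $\xi_k$ is within $J_{|n-k|}$ of such a function, obtained by deleting $x_n$ from $z_k$. So $|\nu(\xi_n\xi_k)|\le2J_{|n-k|}$. With $s_N=\sum_{n<N}v_n^2$, this gives
$$\nu\Big(\Big(\sum_{n<N}v_n\xi_n\Big)^2\Big)\le Cs_N.$$
The same bound holds under $\mu$ for $\xi_n'=x_n-\tanh(z_n+d_n)$.

Put $S_N=s_N^{-1}\sum_{n<N}v_n\xi_n$. Then $S_N\to0$ in $L^2(\nu)$. Since $|\xi_n-\xi_n'|\le v_n$, the sequence $S_N$ is bounded in $L^2(\mu)$. If $\mu\ll\nu$, it follows that $\mu(S_N)\to0$.

However, $\mu(\xi'_n)=0$, so Taylor's formula gives $\mu(\xi_n)\ge cv_n-e_n-Cv_n^2$. As $v_n\to0$, we get $\liminf\mu(S_N)\ge c$. Now apply Lemma 1(c). ∎

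## 4. Proof of Theorem A

The following uniqueness statement is classical for constant fields.

**Lemma 4.** *Let $V=\mathbb N$ or $\mathbb Z$. For couplings $J_{|i-k|}$ and a bounded field $b$ with $\liminf_{|n|\to\infty}b_n>0$, there is exactly one Gibbs measure on $V$.*

*Proof.* Changing finitely many fields gives a bijection between the sets of Gibbs measures, so assume $b_n\ge2\theta>0$ for all $n$. Let $\rho_L^\pm$ be the plus and minus measures on $V_L=V\cap(-L,L)$, with limits $\rho^\pm$.

Absorb the boundary condition of $\rho_L^-$ into its field. That field is below $\theta$ only at sites within a bounded distance of $\pm L$. Raise it to $\theta$ there, obtaining a measure $\rho_L$ with $\rho_L^-\le C\rho_L$. A subsequential limit $\rho$ is Gibbs for $b$ and satisfies $\rho^-\le C\rho$. By (1) and Fatou's lemma, $\sum_k\operatorname{Cov}_\rho(\sigma_n,\sigma_k)\le1/\theta$.

Conditioning on $\sigma_k=1$ raises the mean of $\sigma_n$ by $\operatorname{Cov}(\sigma_n,\sigma_k)/(1+\langle\sigma_k\rangle)$. By GHS, such conditioning decreases all covariances. Applying this repeatedly to $\rho_L$ and passing to the limit gives, for finite $F$,
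$$\rho(\sigma_n\mid\sigma=1\text{ on }F)\le\rho(\sigma_n)+\sum_{k\in F}\operatorname{Cov}_\rho(\sigma_n,\sigma_k).$$
As $F\uparrow V\setminus V_K$, the left side tends to $\rho_K^+(\sigma_n)$. Letting $K\to\infty$ gives $\rho^+(\sigma_n)\le\rho(\sigma_n)$, so $\rho=\rho^+$. Thus $\rho^-\le C\rho^+$, and extremality of $\rho^+$ gives $\rho^-=\rho^+$. ∎

So $\mu$ and $\nu$ are unique, and $\mu$ is ergodic. Put $m=\mu(\sigma_0)\ge\tanh h>0$.

Given $x$, the law of $y$ is Gibbs with field at least $h-r_{j-1}$ at the site $-j$. It therefore dominates the Gibbs measure $\rho$ on the negative sites with field $h-r_{j-1}$. Every limit of $\rho$ recentred at $-j$, as $j\to\infty$, is Gibbs on $\mathbb Z$ with field $h$, so it equals $\mu$.

Consequently there is a deterministic $j_0$ such that $\mu(y_{-j}\mid x)\ge m/2$ for $j\ge j_0$. Hence
$$\mu(d_n\mid x)\ge\tfrac m2v_n-e_n,\qquad e_n=2\sum_{1\le j<j_0}J_{n+j},\qquad\sum_ne_n<\infty.\tag{5}$$

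**Part 1.** The function $\operatorname{sech}^2z_n$ depends only on $x$ and lies between a positive constant and $1$. So (5) verifies the hypothesis of Lemma 3. Lemma 1(b) then excludes integrable eigenfunctions.

**Part 2.** By Lemma 4, the law of $x$ given $y$ is the unique Gibbs measure $\nu_y$ with field $g+d(y)$. Fix $p\ge1$ or $p\le0$. In the free model on $[0,L)$ with field $g$, put
$$\Psi(t)=\log\Big\langle\exp\Big(t\sum_{n<L}d_nx_n\Big)\Big\rangle.$$
The density of the model with field $g+d$ with respect to this one has $p$-th moment $e^{\Psi(p)-p\Psi(1)}$.

Choose $n_0$ such that $g_n-(|p|+1)v_n\ge h/2$ for $n\ge n_0$. For $n<n_0$, replace $g_n$ by $h$ and $d_n$ by $0$. On $|t|\le|p|+1$ this changes $\Psi$ by an amount bounded uniformly in $L$ and $y$. All fields $g+td$ are now at least $h/2$, so (1) and (2) give
$$0\le\Psi''(t)\le\frac2h\sum_nv_n^2.$$
Since $\Psi(0)=0$, the $p$-th moment is at most a constant $C_p$ independent of $L$ and $y$.

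Let $\mathcal P_N$ be the partition into cylinders of length $N$. Jensen's inequality and the limit $L\to\infty$ give
$$\sum_{E\in\mathcal P_N}\nu_y(E)^p\,\nu(E)^{1-p}\le C_p.$$
Averaging over $y$ and using Jensen again, we may replace $\nu_y$ by $\mu$. Thus the martingale $u_N$, equal to $\mu(E)/\nu(E)$ on $E\in\mathcal P_N$, satisfies $\nu(u_N^p)\le C_p$.

Taking $p=2$ gives $\mu=u\nu$ with $u=\lim u_N$. Fatou's lemma bounds all positive and negative moments of $u$. Lemma 1(b) identifies the eigenspace.

**Part 3.** By (4), (5) and Jensen's inequality, for a.e. $x$ and every finite $F$ on which $x=-1$,
$$u(\tau_Fx)\ge c\exp\Big(m\sum_{n\in F}v_n\Big)u(x).$$
Taking $F=\{n<N:x_n=-1\}$ and using (3) shows that $\operatorname{ess\,sup}u=\infty$. Applying the inequality at $\tau_Fx$, with $F=\{n<N:x_n=1\}$, shows that $\operatorname{ess\,inf}u=0$. Lemma 2 transfers both statements to every cylinder. ∎

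In Sections 5–7, $a=0$ and $J_k=\beta k^{-\alpha}$. Thus $v_n=r_n\asymp(n+1)^{1-\alpha}$.

## 5. Above the critical temperature: Theorem B(1)

Whenever $m(\beta)=0$, GKS gives $\nu^+(x_n)=0$ for all $n$. Then $\mu$ and $\nu$ are unique, tail trivial, and limits of free finite-volume measures. This applies here and in Section 6.

Let $E_n=\{x_0=\dots=x_{n-1}=1\}$, $n\ge1$. Conditioning $\mu$ on $E_n$ gives a ferromagnet with nonnegative fields. For $1\le j\le n$, the site $-j$ has field $f_j\ge\beta n(2n)^{-\alpha}$, and its coupling to $n$ is $J_{n+j}\ge\beta(2n)^{-\alpha}$.

Keep the fields, and delete all couplings at negative sites except these $n$ couplings. By GKS this can only lower the probability that $x_n=1$. Summing out the negative spins now gives $\nu(\cdot\mid E_n)$ reweighted by
$$\prod_{j=1}^n(1+t_jx_n),\qquad t_j=\tanh f_j\,\tanh J_{n+j},\qquad\sum_{j=1}^n t_j\ge cn^{2-2\alpha}.$$
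Since $\nu(x_n=1\mid E_n)$ is bounded away from $0$ and $1$, we obtain
$$\mu(x_n=1\mid E_n)\ge(1+cn^{2-2\alpha})\,\nu(x_n=1\mid E_n).$$
For $\alpha\le3/2$ it follows that $\mu(E_n)/\nu(E_n)\to\infty$. So $d\mu/d\nu$ cannot be bounded. Lemmas 1(b) and 2 finish the proof. ∎

## 6. The critical temperature: Theorem B(2)

We show that absolute continuity would force the modulus of the block magnetization to concentrate, and that this is incompatible with its scaling. Write $M_N=M_{[0,N)}$ and $V_N=\mu(M_N^2)$. By (F2), $m(\beta_c)=0$.

**Step 1: $V_N\asymp N^\alpha$.** The denominator in (F4) is at least $c\beta|p|^{\alpha-1}$. So, uniformly for $\beta_c/2\le\beta<\beta_c$,
$$V_N\le C\int_{-\pi}^{\pi}|p|^{1-\alpha}\min(N^2,p^{-2})\,dp\le CN^\alpha.$$
Free correlations are left-continuous in $\beta$, so this bound also holds at $\beta_c$.

For the lower bound, (F3) with $S=[-k,k]$ gives $1\le2\sum_{|i|\le k}G(i)r_{k-i}$. Summing over $0\le k<N$ gives
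$$N\le CN^{2-\alpha}\sum_{|i|<N}G(i).$$
Hence $V_{2N}\ge N\sum_{|i|<N}G(i)\ge cN^\alpha$. Since $V_N$ is increasing, the claim follows.

Put $Z_N=N^{-\alpha/2}M_N$. By GKS and (F5), the $Z_N$ are uniformly sub-Gaussian under both $\mu$ and $\nu$.

**Step 2: a comparison inequality.** Fix a small $\varepsilon\le\beta_c2^{-\alpha}$. Lower every coupling between $[-N,0)$ and $[0,N)$ to $\varepsilon N^{-\alpha}$, and delete all other couplings between the two half-lines. By GKS,
$$\mu(Z_N^2)\ge\frac{E[Z^2e^{\varepsilon ZZ'}]}{E[e^{\varepsilon ZZ'}]},$$
where $Z,Z'$ are independent and have the law of $Z_N$ under $\nu$. For small $\varepsilon$, the denominator is at most $Ee^{C\varepsilon^2Z^2}\le2$, uniformly in $N$. By symmetry,
$$\operatorname{Cov}(Z^2,e^{\varepsilon ZZ'})=\sum_{k\ge1}\frac{\varepsilon^{2k}}{(2k)!}E[Z^{2k}]\operatorname{Cov}(Z^2,Z^{2k}).$$
Every term is nonnegative, because $Z^{2k}$ is an increasing function of $Z^2$. Keeping only the first term gives
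$$\mu(Z_N^2)-\nu(Z_N^2)\ge\frac{\varepsilon^2}{4}\,\nu(Z_N^2)\operatorname{Var}_\nu(Z_N^2).\tag{6}$$

**Step 3: contradiction.** Suppose $\mu=u\nu$. Tail triviality and reverse martingale convergence give $\nu(u\mid x_K,x_{K+1},\dots)\to1$ in $L^1(\nu)$. For fixed $K$, the first $K$ spins contribute at most $KN^{-\alpha/2}$ to $Z_N$. Therefore $\mu(f(Z_N))-\nu(f(Z_N))\to0$ for every bounded Lipschitz $f$. The sub-Gaussian bounds extend this to $f(t)=t^2$ and $f(t)=t^4$.

Step 1 and (6) now give $\operatorname{Var}_\nu(Z_N^2)\to0$, and hence $\operatorname{Var}_\mu(Z_N^2)\to0$. Thus
$$|M_N|/\sqrt{V_N}\to1\quad\text{in $\mu$-probability.}$$
By stationarity the same holds for $M_{[N,2N)}$. Since $M_{2N}=M_N+M_{[N,2N)}$, the number $\sqrt{V_{2N}/V_N}$ must be within $o(1)$ of $\{0,2\}$.

GKS gives $V_{2N}\ge2V_N$, so $V_{2N}/V_N\to4$. This contradicts $V_N\le CN^\alpha$ with $\alpha<2$. Lemma 1(b) and (c) finish the proof. ∎

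## 7. Below the critical temperature

### 7.1. Singularity and unboundedness

In this subsection assume only that $1<\alpha\le2$ and $m=m(\beta)>0$. Put $Y_j=y_{-1}+\dots+y_{-j}$. Summation by parts gives
$$d_n=\sum_{j\ge1}(J_{n+j}-J_{n+j+1})Y_j,\qquad r_n=\sum_{j\ge1}(J_{n+j}-J_{n+j+1})\,j.$$
The weights are nonnegative, and each fixed $j$ contributes $o(r_n)$. The ergodic theorem gives $Y_j/j\to m$, so
$$d_n/r_n\to m\quad\mu^+\text{-a.s.}\tag{7}$$

By bounded convergence, $\mu^+(d_n\operatorname{sech}^2z_n)\ge cr_n$ for large $n$. If $\alpha\le3/2$, Lemma 3 shows that $\mu^+$ is singular to every eigenmeasure. Spin-flip symmetry, (F1) and Lemma 1(b) prove **Theorem B(3)**.

Next suppose that $\mu^+=u\nu$ for some eigenmeasure $\nu$. Let $F_N=\{n<N:x_n=-1\}$. By (3) and (7), $\sum_{n\in F_N}d_n\to\infty$ almost surely. Formula (4) and the conditional Fatou lemma give $u(\tau_{F_N}x)\to\infty$ for $\mu^+$-a.e. $x$. So $u$ is essentially unbounded on every cylinder.

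The same applies to $\mu^-$, which is singular to $\mu^+$. By (F1) and Lemma 1(b),
$$m>0\ \Longrightarrow\ \text{every integrable eigenfunction is essentially unbounded on every cylinder.}\tag{8}$$

### 7.2. A large deviation bound on the half-line

Large clusters in long-range models with $\alpha<2$ have been built by renormalization and sprinkling in [B, BJO]. We use the same idea, but need the sharp density and a quantitative bound.

**Lemma 5.** *Let $1<\alpha<2$, $\beta>\beta_c$ and $\eta>0$. There is $\delta>0$ such that*
$$\nu^+\big(M_I<(m-\eta)|I|\big)\le\exp(-|I|^\delta)$$
*for every interval $I\subset\mathbb N$ whose length is a sufficiently large power of $2$.*

*Proof.* It suffices to prove this with $11\eta$ in place of $\eta$, for $\eta<m/11$. All interval lengths below are powers of $2$, and $\ell=|I|$. The constant $\delta>0$ may decrease during the proof.

We use the FK representation [G], with edge parameters $1-e^{-2K_e}$ and cluster weight $2$. Spins are obtained by giving the clusters independent fair signs, except that the cluster of a plus boundary receives $+1$.

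*Sprinkling.* The FK measure with couplings $K+K'$ dominates the union of an FK configuration with couplings $K$ and independent edges of probabilities $1-e^{-K'_e}$. To see this, split each edge into two parallel edges. The first layer dominates the FK measure with couplings $K$. Given all other edges, an edge of the second layer is open with probability at least $\tanh K'_e\ge1-e^{-K'_e}$.

By (F1), choose $\varepsilon>0$ such that $\beta_0=\beta-3\varepsilon>\beta_c$ and $m_0=m(\beta_0)>m-\eta$. Each sprinkling below uses $K'_{ik}=\varepsilon|i-k|^{-\alpha}$.

*Merging.* Divide $I$ into intervals $D$ of length $\ell_0$. Suppose each contains a chosen set $P(D)$ lying in one cluster. Sprinkle, and work upwards through the dyadic subintervals of $I$. If $D$ has halves $D',D''$, let $P(D)=P(D')\cup P(D'')$ when a sprinkled edge joins these two sets. Otherwise keep the larger set and discard the smaller.

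Different steps examine disjoint sets of edges. Fix $\gamma\in(\alpha/2,1)$. The step at $D$ discards more than $|D|^\gamma$ sites with probability at most $\exp(-\varepsilon|D|^{2\gamma-\alpha})$. In particular, its expected loss is at most $C|D|^\gamma$. Summing over scales, the total loss is at most
$$C\ell\,\ell_0^{\gamma-1}\tag{9}$$
in expectation. The same bound holds outside an event of probability $\ell\exp(-\varepsilon\ell_0^{2\gamma-\alpha})$.

*Step 1: the expected size of the largest cluster.* Consider a free FK configuration $\omega$ at $\beta_0$ on an interval containing $D$. Let $q_i$ be the fractions of $D$ occupied by its clusters. Put $q=\max q_i$, $Q=\sum q_i^2$ and $Z=M_D/|D|$. Then $E(Z^2\mid\omega)=Q$, and
$$\operatorname{Var}(Z^2\mid\omega)=2\Big(Q^2-\sum q_i^4\Big)\ge2Q(Q-q^2)\ge(Q-q^2)^2.$$
Consequently
$$E(q^2-m_0^2)^2\le2E(Z^2-m_0^2)^2.\tag{10}$$

By (F1), the free state on $\mathbb Z$ is the average of the plus and minus states. By the ergodic theorem, in that state the right side of (10) is less than $\eta^2m_0^2$ once $|D|=\ell_0$ is large. Fix such an $\ell_0$, also large enough that (9) is below $\eta\ell/2$.

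Free measures converge to the free state. So, under the free measure on $I$, (10) gives $Eq\ge m_0-\eta$ for all but a bounded number of the intervals $D$. Apply merging. At inverse temperature $\beta_0+\varepsilon$, the largest cluster in $I$ then has expected size at least $(m_0-2\eta)\ell$ for all large $\ell$.

*Step 2: concentration.* Now take $\ell_0\in(\sqrt\ell/2,\sqrt\ell\,]$. Put independent free FK configurations at $\beta_0+\varepsilon$ on the intervals of length $\ell_0$. By Step 1 and Hoeffding's inequality, their largest clusters have total size at least $(m_0-3\eta)\ell$, except with probability $e^{-c\sqrt\ell}$.

Merge again. The free configuration on $I$ at $\beta-\varepsilon$ then has a cluster of size at least $(m-5\eta)\ell$, except with probability $e^{-\ell^\delta}$.

*Step 3: connection to the boundary.* Let $I^0=I,I^1,I^2,\dots$ be consecutive intervals with $|I^i|=2^i\ell$. Consider $\nu_L^+$, where $L$ is the first site of $I^{t+1}$. Its FK measure dominates independent free configurations at $\beta-\varepsilon$ on $I^0,\dots,I^t$, together with a sprinkling.

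Choose a large cluster in each of these intervals using Step 2. In $I^{t+1}$, which belongs to the boundary, choose all sites. The chosen sets in $I^i$ and $I^{i+1}$ fail to be joined by a sprinkled edge with probability at most $\exp(-c(2^i\ell)^{2-\alpha})$. Summing over $i$, the boundary cluster $\mathcal K$ satisfies
$$|\mathcal K\cap I|\ge(m-5\eta)\ell$$
except with probability $e^{-\ell^\delta}$, uniformly in $t$.

*Step 4: spins.* Reversing the signs of all other clusters preserves the measure and sends $M_I$ to $2|\mathcal K\cap I|-M_I$. Hence
$$\nu_L^+\big(M_I<(m-11\eta)\ell\big)\le e^{-\ell^\delta}+\nu_L^+\big(M_I>(m+\eta)\ell\big).$$
Fix a block length so large that a block with plus spins on the rest of $\mathbb Z$ has mean magnetization per site at most $m+\eta/2$. By FKG, the spins in $I$ are dominated by independent such blocks. Hoeffding's inequality bounds the last term by $e^{-c\ell}$. Let $t\to\infty$. ∎

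### 7.3. Perturbing the plus phase

Let $\nu_b^+$ be the plus state on $\mathbb N$ with field $b$.

**Proposition 6.** *Let $3/2<\alpha<2$ and $\beta>\beta_c$. If $0\le b_n\le r_n$ for all $n$, then $\nu_b^+$ and $\nu^+$ are not singular.*

We convert a small part of the interaction into a Gaussian field and use convexity of its law, an idea used at high temperature in [BB]. Here convexity is obtained on a region where that field is positive. Lemma 5 shows that this region has positive probability.

*Proof.* **Step 1: the auxiliary field.** By (F1), choose $\varepsilon>0$ such that $\beta'=\beta-\varepsilon>\beta_c$ and $m(\beta')>3m/4$. Choose $s>0$ with $s\alpha<2\alpha-3$. Partition $\mathbb N$ into consecutive intervals $I_1,I_2,\dots$ whose lengths $\ell_j\asymp j^s$ are powers of $2$. Put
$$S_j=M_{I_j},\qquad\kappa_j=\varepsilon\ell_j^{-\alpha},\qquad\bar b_j=\max_{I_j}b.$$
Since $\bar b_j\le r_{j-1}$,
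$$\Sigma:=\sum_j\bar b_j^2/\kappa_j\le C\sum_jj^{2-2\alpha+s\alpha}<\infty.$$

Work in $\Lambda=I_1\cup\dots\cup I_R$, with plus spins to the right. All bounds below are uniform in $R$. For $t\in[0,1]$, define $P_t$ as follows. Sample the spins with field $tb$. Given the spins, sample independent Gaussians $\psi_j$ with mean $\kappa_jS_j$ and variance $\kappa_j$.

The *reduced model* is obtained by subtracting $\kappa_j$ from each coupling inside $I_j$. Its couplings lie between $\beta'|i-k|^{-\alpha}$ and $\beta|i-k|^{-\alpha}$. We write $\langle\cdot\rangle'$ for its expectations, and regard $\psi$ as a field that is constant on each block.

Expanding the Gaussian density shows that, given $\psi$, the spins follow the reduced model with field $\psi+tb$. It also shows that $\psi$ has density proportional to $e^{-U}$, where
$$\operatorname{Hess}U=\operatorname{diag}(1/\kappa_j)-\Gamma,\qquad\Gamma_{jk}=\operatorname{Cov}(S_j,S_k\mid\psi).$$

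**Step 2: a region of convexity.** For an index $j_0$ to be chosen, put
$$\theta_j=\begin{cases}2\kappa_j\ell_j,&j<j_0,\\ \frac m2\kappa_j\ell_j,&j\ge j_0,\end{cases}\qquad\mathcal G=\{\psi_j>\theta_j\text{ for all }j\le R\}.$$
Let $D_j=\langle S_j\rangle'_\theta-\langle S_j\rangle'_0$. We always have $D_j\le\ell_j$.

By GKS and Lemma 5 at $\beta'$,
$$\langle S_j\rangle'_0\ge(m(\beta')-o(1))\ell_j\qquad(j\to\infty).$$
For an upper bound, fix $K$ and take $n$ with $[n-K,n+K]\subset I_j$. By GKS, $\langle x_n\rangle'_\theta$ is at most the central magnetization of the original model on $[n-K,n+K]$, with plus spins on the rest of $\mathbb Z$ and field $2\varepsilon\ell_j^{1-\alpha}$. This field tends to $0$. Letting $j\to\infty$ and then $K\to\infty$ gives
$$\langle S_j\rangle'_\theta\le(m+o(1))\ell_j.$$

Both error terms are independent of $j_0$ and $R$. We can therefore fix $j_0$ so that $D_j\le m\ell_j/4$ for $j\ge j_0$. Then $D_j\le\theta_j/(2\kappa_j)$ for every $j$.

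On $\mathcal G$ we have $\psi+tb\ge\theta$, so GHS and (1) give $(\Gamma\theta)_j\le D_j$. By (2), as quadratic forms on $\mathcal G$,
$$\Gamma\le\tfrac12\operatorname{diag}(1/\kappa_j),\qquad\operatorname{Hess}U\ge\tfrac12\operatorname{diag}(1/\kappa_j).\tag{11}$$

**Step 3: the region has positive probability.** Let $f_j$ be the conditional probability of $\{\psi_j>\theta_j\}$ given the spins. It is a positive increasing function of $S_j$ and does not depend on $t$ or $R$. By FKG,
$$P_t(\mathcal G)\ge\prod_{j\ge1}\nu^+(f_j)=:p.$$
For large $j$, Lemma 5 and the Gaussian tail bound give
$$1-\nu^+(f_j)\le\nu^+(S_j<3m\ell_j/4)+e^{-\kappa_jm^2\ell_j^2/32}\le e^{-\ell_j^\delta}+e^{-c\ell_j^{2-\alpha}}.$$
This is summable, so $p>0$.

**Step 4: a variance bound.** Put $B=\sum_{n\in\Lambda}b_nx_n$ and $Q_t=P_t(\cdot\mid\mathcal G)$. Spin covariances are nonnegative, so (11) gives, on $\mathcal G$,
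$$\operatorname{Var}(B\mid\psi)\le\bar b^{\mathsf T}\Gamma\bar b\le\Sigma/2.$$
Let $F(\psi)=E(B\mid\psi)$, so that $\partial_jF=\operatorname{Cov}(B,S_j\mid\psi)$. Put $W=\sum_j\kappa_j(\partial_jF)^2$. By Cauchy–Schwarz and (11),
$$W=\operatorname{Cov}\Big(B,\sum_j\kappa_j(\partial_jF)S_j\,\Big|\,\psi\Big)\le\sqrt{\Sigma/2}\,\sqrt{W/2}.$$
Thus $W\le\Sigma/4$. Since $\mathcal G$ is convex, (F6) and (11) give $\operatorname{Var}_{Q_t}F\le2Q_t(W)\le\Sigma/2$. Adding the two contributions,
$$\operatorname{Var}_{Q_t}B\le\Sigma\qquad(0\le t\le1).$$

**Step 5: the Hellinger affinity.** The measure $Q_t$ is proportional to $e^{tB}Q_0$. So $\Psi(t)=\log Q_0(e^{tB})$ satisfies $\Psi''\le\Sigma$ on $[0,1]$, and
$$\int\sqrt{dQ_0\,dQ_1}=e^{\Psi(1/2)-\Psi(1)/2}\ge e^{-\Sigma/8}.$$
We have $P_t\ge pQ_t$, and passing to a finite partition can only increase this affinity. Letting $R\to\infty$ gives, for every $N$,
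$$\sum_{E\in\mathcal P_N}\sqrt{\nu^+(E)\,\nu_b^+(E)}\ge pe^{-\Sigma/8}.$$
For singular measures the left side would tend to $0$. ∎

### 7.4. Proof of Theorem B(4)

We first show that
$$\mu^+(\cdot\mid y)=\nu^+_{d(y)}\quad\text{for $\mu^+$-a.e. }y.\tag{12}$$
This is a known property of plus states (compare [FP]), and the proof is short.

The left side is Gibbs on $\mathbb N$ with field $d(y)$, so it is dominated by the right side. Let $f_L(y)$ be the mean of $x_n$ in $[0,L)$, with $y$ on the left and plus spins on the right. This function is increasing in $y$, so
$$\int\nu^+_{d(y)}(x_n)\,d\mu^+\le\mu^+(f_L)\le\mu^+_{[-L,L)}(f_L)=\mu^+_{[-L,L)}(\sigma_n).$$
The last expression tends to $m=\mu^+(x_n)$. Hence the two ordered measures in (12) have the same one-site marginals almost surely, which proves (12).

By (7), almost surely $d_n(y)\ge0$ for all but finitely many $n$. Thus $\nu^+_{d(y)}$ is equivalent to $\nu_b^+$ with $b_n=\max(d_n(y),0)\le r_n$. By Proposition 6 it is not singular to $\nu^+$.

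If $\mu^+$ were carried by a $\nu^+$-null set, then by (12) almost every $\nu^+_{d(y)}$ would be carried by it too. So $\mu^+$ is not singular to $\nu^+$. Lemma 1(c) gives $\mu^+\ll\nu^+$, and Lemma 2 gives $\mu^+\sim\nu^+$.

It follows that $\mu^-\perp\nu^+$. By (F1) and Lemma 1(b), $d\mu^+/d\nu^+$ spans the eigenspace. Its unboundedness is (8). ∎

## 8. Proof of Corollary C

Sufficiency is the theorem of [JOP].

Conversely, a continuous eigenfunction is a bounded integrable eigenfunction, because eigenmeasures have full support. For $h\ne0$ this is excluded by Theorem A and spin-flip symmetry, since $\sum r_n=\infty$.

For $h=0$, it is excluded by (8) when $m(\beta)>0$. By (F2), this covers $\beta>\beta_c$ and also $\beta=\beta_c$ with $\alpha=2$. Theorem B(2) excludes $\beta=\beta_c$ with $\alpha<2$. Theorem B(1) excludes $\beta<\beta_c$ with $\alpha\le3/2$. ∎
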